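\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cp}{{\rm cp}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\begin{center}
{\Large\bf Chiral Primaries in Strange Metals\\[2mm] for Any Number of Colors}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Dense 2-dimensional QCD with an adjoint Dirac fermion is described at low
energies by the ${\cal N}=(2,2)$ coset $\SO(2N^2-2)_1/\SU(N)_{2N}$. Its chiral
primaries have so far been determined for small $N$ and in the multicolor
limit. We find all of them for every $N$. A sector contains a chiral primary
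precisely if its necklace has one black bead on each inscribed equilateral
triangle. This field is unique, and its weight is one sixth of the number of
pairs of black beads that are more than $120^\circ$ apart. We derive the exact
counting function and prove that the lightest exceptional chiral primary has
weight $(N-2)/6$. The classification extends to all simple gauge groups. We
also compute, at finite $N$ and with its normalization, the operator product of
any regular chiral primary with an arbitrary one.
\end{abstract}

\tableofcontents

\section{Introduction}

Protected operators are usually the first data to be compared when one looks
for the string dual of a supersymmetric field theory. Those whose weight stays
finite at large $N$ should match supergravity modes, while the heavier ones
probe the dual beyond perturbation theory. It is rare that both kinds can be
listed completely in a theory with adjoint matter.

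Gopakumar, Hashimoto, Klebanov, Sachdev and Schoutens \cite{GHKSS} proposed
$\SU(N)$ gauge theory with a dense adjoint Dirac fermion as a model of a strange
metal in one spatial dimension. Its infrared description is a coset with
${\cal N}=(2,2)$ supersymmetry and central charge $c_N=(N^2-1)/3$. The same coset
has since appeared in a fermionic sector of ${\cal N}=4$ Yang-Mills theory
\cite{BNZ} and in recent studies of adjoint QCD \cite{DGT,KPSW}.

Isachenkov, Kirsch and Schomerus \cite{IKS1} labeled the sectors of the coset by
necklaces and constructed a family of {\em regular} chiral primaries for all $N$.
By expanding branching functions they found all chiral primaries for $N\leq5$,
including one {\em exceptional} field at $N=4$ and three at $N=5$. In a sequel
\cite{IKS2} they showed that only regular fields survive when $N\to\infty$ at
fixed sector label, and they argued that these multiply like Schur polynomials
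in the limit. They also reported 153 exceptional and 125 regular fields at $N=8$.
To our knowledge, no general construction or enumeration of the exceptional
fields has been given.

The aim of this work is to solve the problem for all $N$. We write down every
chiral primary as an explicit free fermion state. Their number is
\begin{equation}\label{total}
\frac{1}{3N}\sum_{d|N,\ 3\nmid d}\varphi(d)\,3^{N/d}
\ =\ 2,\ 3,\ 8,\ 17,\ 42,\ 105,\ 278,\ 729,\ \dots
\end{equation}
for $N=2,3,\dots$, where $\varphi$ is Euler's function. We refine this count by
conformal weight and locate the exact threshold for exceptional fields. We then
determine how the regular fields act on the entire chiral ring at finite $N$.

The method of the classification has a long history. Lerche, Vafa and Warner
\cite{LVW} related chiral primaries of Kazama-Suzuki models to Weyl groups and
Lie algebra cohomology. The weights and states we shall meet belong to those in
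the homology theorem of Garland and Lepowsky \cite{GL}. Kostant \cite{Kostant}
studied them in terms of alcoves and related them to Peterson's $2^{\rm rank}$
abelian ideals, see \cite{Troost} for an account in the language of fermions.
Our list of sectors can also be regarded as a multiplet of the twisted affine
Dirac operator of Kac, M\"oseneder Frajria and Papi \cite{KMP}, for three copies
of the gauge algebra twisted by their cyclic permutation. We claim no novelty
for this mechanism, though we give a direct proof that does not rely on these
works. What is new is the resulting description of the strange metal, together
with the counting and the operator products. A related count, for the vacua of
the gapped theory with one Majorana fermion, appears in \cite{KORS}.

The paper is arranged as follows. Section 2 fixes the model and our notation.
In section 3 we classify the chiral primaries, first for any simple gauge group
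and then in terms of necklaces. Section 4 contains the counting function, the
threshold and a comparison with the known cases. Operator products are the
subject of section 5. Two technical steps are carried out in the appendices.

\section{The model and its state space}

In this section we collect what we need from \cite{GHKSS,IKS1}. The first
subsection describes the chiral sectors for an arbitrary simple gauge algebra.
In the second we return to $\SU(N)$ and combine left and right movers.

\subsection{Sectors of the coset}

Let $\mathfrak g$ be a simple Lie algebra with rank $\ell$, dual Coxeter number
$g$, Weyl vector $\rho$ and highest root $\theta$, where $|\theta|^2=2$. We
consider the Neveu-Schwarz Fock space ${\cal F}$ of a complex adjoint fermion.
Its modes are $\psi^\alpha_s$ and $\psi^{*\alpha}_s$, $s\in\ZZ+\frac12$, where
$\alpha$ runs through the weights of the adjoint representation with
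multiplicity. Both modes have weight $\alpha$, and their R-charges are
$Q=\frac16$ and $Q=-\frac16$, respectively.

The gauge currents $J^\alpha_k$ have level $2g$, so that
\begin{equation}\label{dec}
{\cal F}=\bigoplus_a\cH^{\rm C}_a\otimes\cH^{\rm D}_a\ ,
\end{equation}
where $a$ runs over dominant weights with $(a,\theta)\leq2g$. The highest weight
vector $v_a$ of the current algebra module $\cH^{\rm D}_a$ has conformal weight
$h^{\rm D}_a=(a,a+2\rho)/6g$. We identify the coset sector $\cH^{\rm C}_a$ with
the space of affine highest weight vectors of weight $a$ in ${\cal F}$. On this
space the coset weight is $h=L_0^{\rm N}-h^{\rm D}_a$, where $L_0^{\rm N}$ is the
free fermion energy.

The even and odd parts of $\cH^{\rm C}_a$ are the sectors $(id,a)$ and $(v,a)$ of
\cite{IKS1}. They are exchanged by the supercurrents $G^\pm$, which are cubic in
the fermions. Chiral primaries are the states with $h=Q$. Anti-chiral primaries
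are obtained from them by exchanging $\psi$ and $\psi^*$.

\subsection{Combining left and right movers}

For $\SU(N)$, the Neveu-Schwarz space of the gauged fermions is
\begin{equation}\label{Htot}
\cH^{\rm tot}=\bigoplus_{A=id,v}\ \bigoplus_a\
\cH^{\rm C}_{(A,a)}\otimes\overline\cH{}^{\rm C}_{(A,a)}\ .
\end{equation}
Let $\gamma$ be the identification current, which permutes the affine Dynkin
labels cyclically. The space \eqref{Htot} has $N$ vacua, in the sectors
$\gamma^k(0)$. They correspond to the powers of a unitary field $U$ of weight
zero, whose eigenspaces are the $N$ universes of the gauge theory \cite{DGT}.

The model with a single vacuum is the eigenspace $U=1$. In it each orbit $\{a\}$
of $\gamma$ appears once. If the orbit is short, $\cH^{\rm C}_a$ splits into
eigenspaces of the stabilizer of $a$, labeled by $m$, and these are paired
diagonally,
\begin{equation}\label{ZN}
Z^{\rm NS}_N=\sum_{A=id,v}\ \sum_{\{a\}}\ \sum_m|\chi_{(A,a,m)}|^2\ .
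\end{equation}
This is the usual resolution of fixed points \cite{FSS}, which was spelled out
for prime $N$ in \cite{IKS1}. We use it for all $N$. The explicit form of the
resolved characters $\chi_{(A,a,m)}$ will not be needed.

\section{Chiral primary fields}

We now determine the chiral primaries in each sector $\cH^{\rm C}_a$. The first
subsection does this for any $\mathfrak g$. In the second we translate the
answer into a rule for necklaces. The third introduces an elementary move on
necklaces and identifies the regular fields.

\subsection{Classification for any gauge group}

The hyperplanes $(\alpha,x)\in\ZZ$ cut weight space into alcoves, which the
affine Weyl group permutes simply transitively. We write $\cA$ for the
fundamental alcove, given by $0<(\alpha,x)<1$ for all roots $\alpha>0$, and
$\bar x$ for the image of a point $x$ in the closure of $\cA$. Note that
$\rho/g\in\cA$, because $(\rho,\theta)=g-1$. To a sector $a$ we assign the point
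\begin{equation}
x_a=\frac{a+\rho}{g}\ \in\ 3\cA\ .
\end{equation}

Our first result is the following. {\em The sector $\cH^{\rm C}_a$ contains a
chiral primary if and only if $\bar x_a=\rho/g$. There is one such sector for each
of the $3^\ell$ alcoves in $3\cA$. In each of them the chiral primary is unique.
It is the state
\begin{equation}\label{Omega}
\Omega_a=\prod_{(\alpha,x_a)>1}\psi^\alpha_{-1/2}
\prod_{(\alpha,x_a)>2}\psi^{*\alpha}_{-1/2}\ |0\rangle
\end{equation}
and it has}
\begin{equation}\label{weight}
h=Q=\frac{n(a)}6\ ,\qquad n(a)=\#\{\alpha\,|\,1<(\alpha,x_a)<2\}\ .
\end{equation}

For the proof we fix any $x\in3\cA$ and introduce the free Hamiltonian
\begin{equation}
\cE_x=3\,(L^{\rm N}_0-Q)-(x,H_0)
\end{equation}
on ${\cal F}$, where $H_0$ measures the $\mathfrak g$-weight. The creation
operators $\psi^\alpha_{-k-1/2}$ and $\psi^{*\alpha}_{-k-1/2}$ have energy
$m-(\alpha,x)$ with $m=3k+1$ and $m=3k+2$, respectively. Since $|(\alpha,x)|<3$,
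only modes with $m=1,2$ can have negative energy. The lowest eigenvalue of
$\cE_x$ is therefore $-\Phi(x)$, where
\begin{equation}\label{Phi1}
\Phi(x)=\sum_{\alpha>0}\ \sum_{0<m<(\alpha,x)}\big((\alpha,x)-m\big)\ .
\end{equation}
For $y\geq0$ with fractional part $\{y\}$ one has
\[
\sum_{0<m<y}(y-m)=\tfrac12\,y(y-1)-\tfrac12\,\{y\}(\{y\}-1)\ .
\]
We set $y=(\alpha,x)$ and sum over $\alpha>0$. Using
$\sum_{\alpha>0}(\alpha,x)^2=g|x|^2$, the first term gives
$\frac g2|x|^2-(\rho,x)$. The second term is even and periodic in $y$, so its sum
is invariant under the affine Weyl group. We may thus evaluate it at $\bar x$,
where the fractional parts can be omitted. The result is
\begin{equation}\label{Phi2}
\Phi(x)=\frac1{2g}\Big(|gx-\rho|^2-|g\bar x-\rho|^2\Big)\ .
\end{equation}

Now take a state in $\cH^{\rm C}_a$ and put $x=x_a$. Its energy is
\[
\cE_{x_a}=3(h-Q)+3h^{\rm D}_a-(a,x_a)=3(h-Q)-\frac{|a|^2}{2g}\ .
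\]
The inequality $\cE_{x_a}\geq-\Phi(x_a)$ then becomes
\begin{equation}\label{bound}
h-Q\ \geq\ \frac1{6g}\,|g\bar x_a-\rho|^2\ .
\end{equation}
Hence $h=Q$ holds if and only if $\bar x_a=\rho/g$ and the state is a ground
state of $\cE_{x_a}$. When $\bar x_a=\rho/g$, the point $x_a$ lies on none of the
hyperplanes and no mode has zero energy. The ground state is then unique and
given by eq.\ \eqref{Omega}.

It remains to prove existence. Every alcove in $3\cA$ contains exactly one point
$x$ with $\bar x=\rho/g$, and comparing volumes shows that there are $3^\ell$ of
these alcoves. Let $\Omega$ be the ground state of $\cE_x$ for such a point. The
mode $J^\alpha_k$ changes $\cE_x$ by $-3k-(\alpha,x)$. This is negative for $k>0$,
and also for $k=0$ and $\alpha>0$. So all these modes annihilate $\Omega$, which
is therefore an affine highest weight vector. By eq.\ \eqref{Phi1}, its weight
$a$ is the gradient of $\Phi$ at $x$. The second term of eq.\ \eqref{Phi2} is
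stationary there, so that $a=gx-\rho$. Thus $x=x_a$, and $\Omega$ is a chiral
primary in $\cH^{\rm C}_a$. Its charge \eqref{weight} is read off from eq.\
\eqref{Omega}. This completes the proof.

We shall call these $3^\ell$ labels {\em chiral}. For $\SU(N)$, uniqueness also
settles the question, raised in \cite{IKS1}, whether fixed point resolution can
change the multiplicities. The chiral primaries of a sector span a single line,
which must lie in exactly one of the resolved summands. Every orbit of chiral
labels, long or short, thus contributes exactly one chiral primary to the
partition function \eqref{ZN}.

\subsection{The necklace rule}

Let $a=[\lambda_1,\dots,\lambda_{N-1}]$ be a label of $\SU(N)_{2N}$. We describe
$a+\rho$ by integers $p_1>\dots>p_N$ with $p_i-p_{i+1}=\lambda_i+1$, defined up
to a common shift, and write $p_{ij}=p_i-p_j$. The level restricts these to
$p_{1N}<3N$. If we put black beads at the points $p_i$ of the circle $\ZZ_{3N}$ and
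white beads at all others, we obtain the necklace of \cite{IKS1}. Necklaces up
to rotation correspond to orbits $\{a\}$.

For the root $\alpha_{ij}=\epsilon_i-\epsilon_j$ we have
$(\alpha_{ij},x_a)=p_{ij}/N$. If $a$ is chiral, $x_a$ avoids all hyperplanes and so
the $p_i$ are distinct modulo $N$. Conversely, if they are distinct, then
$N\bar x_a$ is an integral weight in $N\cA$. Its $N-1$ Dynkin labels are positive
and sum to less than $N$, so it equals $\rho$. We have arrived at a simple rule.

{\em A necklace carries a chiral primary if and only if each of the $N$
equilateral triangles $\{p,p+N,p+2N\}$ contains exactly one black bead. The
weight is $h=n/6$, where
\begin{equation}\label{nfar}
n=\#\{\,i<j\ |\ N<p_{ij}<2N\,\}
\end{equation}
counts the pairs of black beads that are more than $120^\circ$ apart.}

Such a configuration can be recorded as a word. For $r\in\ZZ$ we define the
letter $w_r\in\ZZ_3$ by requiring the bead at $r+Nw_r$ to be black. Then
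$w_{r+N}=w_r-1$, while $w_1,\dots,w_N$ are arbitrary. For $0<s-r<N$, the distance
$s-r+N(w_s-w_r)$ lies between $N$ and $2N$ modulo $3N$ precisely if
$w_s-w_r=1$. Therefore
\begin{equation}\label{nword}
n=\#\{\,1\leq r<s\leq N\ |\ w_s-w_r=1\ {\rm mod}\ 3\,\}\ .
\end{equation}
Any other $N$ consecutive letters give the same number.

\subsection{Elementary moves and regular chiral primaries}\label{secmoves}

Suppose that $a$ and $b=a+\alpha_{ij}$ are both chiral. In passing from $a$ to
$b$, bead $i$ advances by one step and bead $j$ retreats by one step. Bead $i$
enters a new triangle, which must be the one that bead $j$ leaves. Hence two
neighboring letters $w_r$ and $w_{r+1}$ are exchanged, along with their periodic
images. By eq.\ \eqref{nword}, $n$ increases if and only if the exchange has the
form
\begin{equation}\label{move}
(y,\,y-1)\ \longrightarrow\ (y-1,\,y)\ ,
\end{equation}
and then it increases by one. We call this a {\em move} at position $r$ and write
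$a\to b$. On the necklace, two black beads at distance $N-1$ are pushed apart to
distance $N+1$. If $i<j$, then $p_{ij}$ goes from $N-1$ to $N+1$. If $i>j$, then
$p_{ji}$ goes from $2N+1$ to $2N-1$. No other difference crosses a multiple of $N$.

The regular labels $a(Y)$ of \cite{IKS1} are associated with the $2^{N-1}$ Young
diagrams $Y$ whose numbers of rows and columns obey $r(Y)+c(Y)\leq N$. In terms of
the row lengths $Y_i$ and column lengths $Y^T_j$ they read
\begin{equation}\label{regular}
p_i=N+Y_i-i\quad(i\leq r(Y))\ ,\qquad
p_{N+1-j}=j-1-Y^T_j\quad(j\leq N-r(Y))\ .
\end{equation}
The numbers $Y_i-i$ and $j-1-Y^T_j$ together form a set of $N$ consecutive
integers \cite[I.(1.7)]{Macdonald}, so these labels obey our rule. The pair
$(i,N+1-j)$ contributes to eq.\ \eqref{nfar} exactly when $(i,j)$ is a box of $Y$,
which gives $n=|Y|$.

All regular labels satisfy $p_{1N}<2N$, i.e.\ $x_a\in2\cA$. Since $2\cA$ consists of
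$2^{N-1}$ alcoves, they are precisely the chiral labels with this property. In
other words, {\em a chiral primary is regular if and only if its necklace has $N$
consecutive white beads.} Two regular labels can lie in the same orbit only if
the white beads form two runs of length $N$. This gives the known identification
of the rectangles $k\times(N-k)$ and $(N-k)\times k$.

A move cannot push a difference $p_{ij}$ above $2N$, so it takes regular labels to
regular labels. Among these, the moves are exactly the additions of one box to
$Y$, and a box in row $i$ advances bead $i$.

\section{Counting of chiral primaries}

With the necklace rule in hand, the enumeration becomes combinatorics. We first
compute the counting function
\begin{equation}
Z^\cp_N=\sum_{\{a\}\ {\rm chiral}}t^{\,n(a)}\ ,\qquad t=(q\bar q)^{1/6}\ .
\end{equation}
We then find the lightest exceptional fields and finally compare with the known
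examples.

\subsection{The counting function}

Let $P_N(t)$ be the sum of $t^n$ over all $3^N$ words $w_1,\dots,w_N$, and let
$F_{ijk}$ be the contribution of words with $i$ zeros, $j$ ones and $k$ twos.
Removing the last letter in eq.\ \eqref{nword} gives
\begin{equation}\label{rec}
P_N=\sum_{i+j+k=N}F_{ijk}\ ,\qquad
F_{ijk}=t^kF_{i-1,j,k}+t^iF_{i,j-1,k}+t^jF_{i,j,k-1}\ ,
\end{equation}
with $F_{000}=1$ and $F=0$ if an index is negative. We claim that
\begin{equation}\label{Zcp}
Z^\cp_N=\frac1{3N}\sum_{d|N,\ 3\nmid d}\varphi(d)\
t^{\,N^2(d-\varepsilon_d)/6d}\ P_{N/d}\big(t^{\,\varepsilon_dd}\big)\ ,
\end{equation}
where $\varepsilon_d=\pm1$ is congruent to $d$ modulo 3. At $t=1$ this reduces to
eq.\ \eqref{total}.

The formula follows from Burnside's lemma for the rotation group $\ZZ_{3N}$,
which has $\varphi(d)$ elements of order $d$. If $3|d$, an invariant configuration
would have triangles of a single color, which our rule forbids. Otherwise
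$N=dM$, and an invariant configuration is the $d$-fold repetition of one on
$\ZZ_{3M}$. As $N\equiv\varepsilon_dM$ modulo $3M$, triangles project onto
triangles. The large configuration therefore obeys the rule if and only if the
small one does.

To relate their values $n$ and $n'$, take a black bead at $p$. The arc from $p+N$
to $p+2N$ has white endpoints. It covers the small circle $(d-\varepsilon_d)/3$
times, with the arc from $p+M$ to $p+2M$ added if $\varepsilon_d=1$ and removed if
$\varepsilon_d=-1$. We count the black beads on it, sum over the $N$ choices of
$p$ and divide by two. This gives $n=NM(d-\varepsilon_d)/6+\varepsilon_dd\,n'$ and
proves eq.\ \eqref{Zcp}.

Two features of the spectrum are easy to extract. First, three beads cannot be
pairwise more than $120^\circ$ apart. The pairs in eq.\ \eqref{nfar} thus form a
triangle-free graph, and Mantel's theorem gives $n\leq\lfloor N^2/4\rfloor$. The
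most nearly square regular diagram attains this bound. Second, for a random word
the conditions in eq.\ \eqref{nword} are pairwise independent and have probability
$1/3$. Hence $n$ has mean $N(N-1)/6$ and variance $N(N-1)/9$. Short orbits are
exponentially rare, so a typical chiral primary has $h=c_N/12+O(N)$.

\subsection{The lightest exceptional chiral primaries}

Next we show that {\em for $N\geq4$ the lightest exceptional chiral primaries have
$h=(N-2)/6$, and there are $\max(1,N-4)$ of them.} Every diagram with at most $N-2$
boxes is allowed, and none of these is identified with another. The claim is
therefore equivalent to
\begin{equation}\label{threshold}
Z^\cp_N=\prod_{k=1}^\infty\frac1{1-t^k}+\max(1,N-4)\ t^{N-2}+O(t^{N-1})\ .
\end{equation}

Start from an exceptional necklace and undo moves as long as possible. Each step
lowers $n$. The necklace stays exceptional, since moves preserve regularity. At
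the end, all differences $w_{r+1}-w_r$ are $0$ or $-1$. One period of the word then
consists of $k\leq N$ blocks of equal letters, with lengths $b_1,\dots,b_k$. The
condition $w_{r+N}=w_r-1$ requires $k=3m+1$. The case $m=0$ is the vacuum, so
$m\geq1$.

According to eq.\ \eqref{nword}, $n$ is the sum of $b_rb_s$ over all $r<s$ with
$s-r\equiv2$ modulo 3. The partners of a given index $r$ are
$r+2,r+5,\dots,r+3m-1$ modulo $k$, so every index occurs in $m$ terms. With
$b_rb_s\geq b_r+b_s-1$ we find
\[
n\ \geq\ m\,(N-k/2)\ .
\]
For $m\geq2$ this is at least $N$. For $m=1$ we have
\[
n=b_1b_3+b_2b_4=N-2+(b_1-1)(b_3-1)+(b_2-1)(b_4-1)\ .
\]
Hence $n\geq N-2$, with equality exactly for the cyclic arrangements
$(1,1,b,N-2-b)$ with $1\leq b\leq N-3$. These give distinct necklaces, except that
$b=1$ and $b=N-3$ give the same one. All of them are exceptional, because a move
can be undone on any regular necklace other than the vacuum. This establishes
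eq.\ \eqref{threshold}.

The decoupling of exceptional fields found in \cite{IKS2} is a consequence. Our
bound is sharp, and it also covers sectors whose labels grow with $N$.

\subsection{Examples with small $N$}

The recursion \eqref{rec} gives $P_1=3$, $P_2=6+3t$, $P_3=9(1+t+t^2)$ and
\begin{align*}
P_4&=3\,(4+4t+9t^2+8t^3+2t^4)\ ,\\
P_5&=3\,(5+5t+10t^2+20t^3+25t^4+11t^5+5t^6)\ .
\end{align*}
After two more steps, eq.\ \eqref{Zcp} yields the following coefficients of
$1,t,t^2,\dots$ in $Z^\cp_N$,
\begin{align*}
N=2:\quad&1,1\\
N=3:\quad&1,1,1\\
N=4:\quad&1,1,3,2,1\\
N=5:\quad&1,1,2,4,5,3,1\\
N=6:\quad&1,1,2,3,7,10,9,6,2,1\\
N=7:\quad&1,1,2,3,5,10,16,20,22,15,7,2,1\ .
\end{align*}
The first four lines agree with \cite{IKS1}. For $N=5$, the exceptional labels
$[3,2,0,2]$, $[2,3,1,1]$ and $[2,2,2,2]$ found there have beads at
\[
(11,7,4,3,0)\ ,\qquad(11,8,4,2,0)\ ,\qquad(12,9,6,3,0)\ .
\]
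In each case the positions are distinct modulo 5, and eq.\ \eqref{nfar} gives
$n=3,4,5$. For $N=8$, eq.\ \eqref{total} gives $278=125+153$, in agreement with
\cite{IKS2}. Note also that the fixed point $[2,\dots,2]$ is chiral precisely when
$N$ is not divisible by 3.

\section{Operator products}

We now turn to the ring structure. The first subsection expresses the structure
constants as norms of intertwiners of the denominator theory. We evaluate these
for the field of weight $1/6$ in the second subsection and for all regular fields
in the third. The section ends with two examples.

\subsection{Structure constants as norms}

We rely on the following standard properties of the $\SU(N)_{2N}$
Wess-Zumino-Witten model \cite{MS,Wassermann}. The spaces $\Hom(a\otimes b,c)$ of
chiral vertex operators have bases $\cY^{\rm D}_s$ such that
$\sum_s\cY^{\rm D}_s\otimes\overline\cY{}^{\rm D}_s$ is the operator product of the
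diagonal model with unit normalized primaries. In these bases all fusing and
braiding matrices are unitary. Every space of conformal blocks thus has a scalar
product for which the compositions of the $\cY^{\rm D}_s$ in any one channel are
orthonormal. Tensor products of sectors will always mean fusion products.

Under the decomposition \eqref{dec}, the free fermion vertex operators split as
$\sum_s\cY^{\rm C}_s\otimes\cY^{\rm D}_s$. Because the fermions are local, the
$\cY^{\rm C}_s$ fuse and braid with the complex conjugate matrices, up to
fermionic signs. The sum $\sum_s\cY^{\rm C}_s\otimes\overline\cY{}^{\rm C}_s$ is
therefore crossing symmetric. It is the usual operator product of the coset on
the space \eqref{Htot}.

For a chiral label $a$ we write $\Omega_a=\xi_a\otimes v_a$ and denote the unit
normalized chiral primary by $\phi_a=\xi_a\otimes\bar\xi_a$. The product in the
chiral ring is then
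\begin{equation}\label{norm}
\phi_a\,\phi_b=\sum_c\|m^c_{ab}\|^2\,\phi_c\ ,\qquad
m^c_{ab}=\sum_s\langle\xi_c|\cY^{\rm C}_s(\xi_a,1)|\xi_b\rangle\ \cY^{\rm D}_s\ ,
\end{equation}
where charge conservation requires $n(c)=n(a)+n(b)$. The intertwiners $m^c_{ab}$
themselves define an associative product. Indeed, a product of chiral primaries
is annihilated by $G^+_{-1/2}$. It is thus a sum of chiral primaries and of
$G^+_{-1/2}$-exact states \cite{LVW}. The latter stay exact under further
multiplication and are orthogonal to $\xi_c$. So only chiral primaries propagate
in either channel, and associativity is inherited from the free fermions.

The field $U=\phi_{\gamma(0)}$ is unitary and the coefficients in eq.\ \eqref{norm}
are non-negative. Hence $U\phi_a=\phi_{\gamma(a)}$. We shall work with all
$3^{N-1}$ fields $\phi_a$. The chiral ring of the model \eqref{ZN} is obtained by
setting $\phi_a=\phi_{\gamma(a)}$.

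\subsection{Multiplication by the lightest field}

The field $\phi_\ad$ in the adjoint sector has $h=1/6$. In order to state its
products we define
\begin{equation}
\omega(u)=\frac{\Gamma(\{u/3N\})}{\Gamma(1-\{u/3N\})}\ ,\qquad
f(u)=\left(\frac{\omega(u+N)}{\omega(u-N)}\right)^{1/6}.
\end{equation}
Both functions have period $3N$, and $f$ is even since $\omega(-u)=1/\omega(u)$.
For a chiral label $a$ we set
\begin{equation}\label{T}
\Delta(a)=\prod_{i<j}f(p_{ij})\ ,\qquad
T(a)=\frac{\Delta(a)}{\Delta(0)}
\left(\frac{\Delta(0)}{\Delta(\ad)}\right)^{n(a)},\qquad s_a=T(a)\,\phi_a\ .
\end{equation}
The factor $T(a)$ depends only on the necklace, and $T(0)=T(\ad)=1$. Our claim is
that {\em the lightest field performs all possible moves with unit coefficient,}
\begin{equation}\label{chev}
s_\ad\,s_a=\sum_{a\to b}s_b\ .
\end{equation}

If $m^b_{\ad,a}\neq0$, the fusion rules require $b-a$ to be a weight of the adjoint
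representation, and $n(b)=n(a)+1$. By section \ref{secmoves}, $a\to b$ is a move
with $b=a+\alpha_{ij}$. The space $\Hom(\ad\otimes a,b)$ is then at most
one-dimensional. The state $\Omega_b$ arises from $\Omega_a$ by adding
$\psi^{\alpha_{ij}}_{-1/2}$ if $i<j$, and by removing $\psi^{*\alpha_{ji}}_{-1/2}$ if
$i>j$. In both cases
$|\langle\Omega_b|\psi^{\alpha_{ij}}(1)|\Omega_a\rangle|=1$. The field $\psi^\alpha$
corresponds to the state $\xi_\ad\otimes e_\alpha$, with $e_\alpha$ a unit vector of
weight $\alpha$. Consequently
\begin{equation}\label{mK}
\|m^b_{\ad,a}\|^2=\frac1K\ ,\qquad
K=|\langle v_b|\cY^{\rm D}(e_{\alpha_{ij}},1)|v_a\rangle|^2\ .
\end{equation}

We compute $K$ from the fundamental representation $V$, with weight basis $e_i$.
In appendix A we derive, for any label $a$ such that $a+\epsilon_i$ is allowed,
\begin{equation}\label{Ki}
K_i(a):=|\langle v_{a+\epsilon_i}|\cY^{\rm D}(e_i,1)|v_a\rangle|^2\ \propto\
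\prod_{l\neq i}\left(\frac{\omega(p_{il}+1)}{\omega(p_{il})}\right)^{1/2}.
\end{equation}
Here and below, $\propto$ means equality up to a factor that depends on $N$ only.
Consider the block
$\langle v_b|\cY^{\rm D}(e_i,z_1)\cY^{\rm D}(\bar e_j,z_2)|v_a\rangle$, whose
intermediate sector is $\nu=a-\epsilon_j$. For $i\neq j$ there is a single
invariant tensor. The Knizhnik-Zamolodchikov equation \cite{KZ} then makes the
block a constant times powers of $z_1$, $z_2$ and $z_1-z_2$, and the fusing matrix
is a phase. Comparing the limits $z_2\to0$ and $z_2\to z_1$ gives
$K\propto K_i(\nu)K_j(\nu)$.

In the configuration $\nu$, bead $j$ lies $N$ steps behind bead $i$. With
$u_l=p_{il}$ we obtain
\begin{equation}
K^2\ \propto\ \prod_{l\neq i,j}
\frac{\omega(u_l+1)\,\omega(u_l+1-N)}{\omega(u_l)\,\omega(u_l-N)}\ .
\end{equation}
The definition of $f$ implies
\[
\omega(u)\,\omega(u-N)=\Xi(u)^{2/3}\,\frac{f(u-N)^2}{f(u)^2}\ ,\qquad
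\Xi(u)=\omega(u-N)\,\omega(u)\,\omega(u+N)\ .
\]
The function $\Xi$ has period $N$. By the necklace rule, the $u_l$ run through the
residues $1,\dots,N-2$ modulo $N$. The factors $\Xi$ therefore combine into a
constant and we are left with
\[
K\ \propto\ \prod_{l\neq i,j}\frac{f(u_l)\,f(u_l+1-N)}{f(u_l+1)\,f(u_l-N)}
\ \propto\ \frac{\Delta(a)}{\Delta(b)}\ .
\]
The constant is fixed by the move $0\to\ad$, for which $K=1$. We conclude that
\begin{equation}\label{mT}
\|m^b_{\ad,a}\|^2=T(b)/T(a)\ ,
\end{equation}
which is eq.\ \eqref{chev}.

\subsection{Multiplication by regular fields}

Let $Y$ be a regular diagram with $k$ boxes and write $s_Y=s_{a(Y)}$. A {\em chain}
is a sequence of $k$ moves starting at a chiral label $a$. It determines its
endpoint $b$, and also the configuration $\nu$ that results if we carry out only
its $k$ retreating steps. We denote by ${\cal M}_k(a)$ the set of pairs $(\nu,b)$
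that arise in this way. The main result of this section is
\begin{equation}\label{product}
s_Y\,s_a=\sum_{(\nu,b)\in{\cal M}_k(a)}{\cal N}_{Y\nu}^{\ b}\ s_b\ ,
\end{equation}
where ${\cal N}$ are the fusion coefficients of $\SU(N)_{2N}$ and $Y$ is read as
the Young diagram of an $\SU(N)$ representation. The label $a$ may be regular or
exceptional. The rule resembles the bead hopping descriptions of quantum
cohomology and fusion rings in \cite{Postnikov,KS}, except that our beads move in
pairs.

To prove it, we define an intertwiner
\[
M^b_a\in\Hom\big(V^{\otimes k}\otimes\bar V^{\otimes k}\otimes a,\ b\big)
\]
in three steps. We braid $V^{\otimes k}\otimes\bar V^{\otimes k}$ into
$(V\otimes\bar V)^{\otimes k}$, keeping the order among the $V$ and among the
$\bar V$. We then project each factor $V\otimes\bar V$ onto the adjoint. Finally we
multiply the $k$ adjoints and $a$ with the associative product $m$. We shall
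evaluate $M^b_a$ with two different bracketings.

First let the adjoints act on $a$ one after another. This gives a sum over
chains $\sigma$ from $a$ to $b$. By eq.\ \eqref{mT}, each term has squared norm
$T(b)/T(a)$. Apart from the braiding, it is a multiple of the basis block in
which retreating and advancing steps alternate. The braiding moves every retreat
in front of all earlier advances. We show in appendix B that a bead which has
advanced never retreats later in the chain. Each elementary braiding thus
involves two different beads. It acts between one-dimensional spaces of blocks
and contributes only a phase. Hence
\begin{equation}\label{Mchain}
M^b_a=\sum_\sigma\zeta_\sigma\ E^+_\sigma\circ(1\otimes E^-_\sigma)\ ,\qquad
|\zeta_\sigma|^2=T(b)/T(a)\ .
\end{equation}
Here $E^-_\sigma\in\Hom(\bar V^{\otimes k}\otimes a,\nu)$ and
$E^+_\sigma\in\Hom(V^{\otimes k}\otimes\nu,b)$ are the basis blocks given by the
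retreating and the advancing steps of $\sigma$.

Either of its two beads determines a move. Different chains therefore have
different, and hence orthonormal, blocks $E^-_\sigma$. Moreover, appendix B shows
that for each $(\nu,b)\in{\cal M}_k(a)$ the $E^+_\sigma$ run exactly once through
the whole basis of $\Hom(V^{\otimes k}\otimes\nu,b)$. Now let $\Pi_Y$ be the
orthogonal projector onto one copy of $Y$ in $V^{\otimes k}$. It acts on
$\Hom(V^{\otimes k}\otimes\nu,b)$ as a projector of rank ${\cal N}_{Y\nu}^{\ b}$.
Eq.\ \eqref{Mchain} then gives
\begin{equation}\label{MP}
\|M^b_a\,\Pi_Y\|^2=\frac{T(b)}{T(a)}
\sum_{\nu:\ (\nu,b)\in{\cal M}_k(a)}{\cal N}_{Y\nu}^{\ b}\ .
\end{equation}

Suppose for a moment that $a=a(Y_1)$ is regular. Then $b=a(Y_2)$ with
$Y_2\supset Y_1$, and $\nu$ is unique. By eq.\ \eqref{regular}, the $\SU(N)$ diagrams
of $b$ and $\nu$ differ by the skew diagram $Y_2/Y_1$. The corresponding tensor
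product multiplicity is the Littlewood-Richardson coefficient $c^{Y_2}_{YY_1}$.
All labels between $\nu$ and $b$ have $p_{1N}<2N$, so the level excludes no path
from $\nu$ to $b$ and $\Hom(V^{\otimes k}\otimes\nu,b)$ has its classical dimension.
Since fusion coefficients never exceed tensor product multiplicities, we must
have
\begin{equation}\label{NLR}
{\cal N}_{Y\nu}^{\ b}=c^{Y_2}_{YY_1}\ .
\end{equation}
In particular, for empty $Y_1$ we learn that $M^c_0\,\Pi_Y$ vanishes unless
$c=a(Y)$, in which case its squared norm is $T(a(Y))$.

We return to general $a$ and use the second bracketing, in which the adjoints are
multiplied among themselves first. It reads
$M^b_a=\sum_cm^b_{ca}\circ(M^c_0\otimes1)$. By the previous remark,
\[
\|M^b_a\,\Pi_Y\|^2=T(a(Y))\ \|m^b_{a(Y),a}\|^2\ .
\]
Comparison with eqs.\ \eqref{MP} and \eqref{norm} proves eq.\ \eqref{product}.

For two regular fields, eq.\ \eqref{NLR} turns the result into
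\begin{equation}\label{LR}
s_Y\,s_{Y_1}=\sum_{r(Y_2)+c(Y_2)\leq N}c^{Y_2}_{YY_1}\ s_{Y_2}\ .
\end{equation}
{\em The regular chiral primaries thus form a subring for every $N$. It is the ring
of symmetric functions modulo the Schur functions with $r(Y)+c(Y)>N$.} In the model
\eqref{ZN} one also identifies the rectangles $k\times(N-k)$ and $(N-k)\times k$. For
$N\to\infty$ we recover the ring proposed in \cite{IKS2}. A similar truncation of
Schubert calculus to the alcoves in $2\cA$ occurs in Kumar's work on the chiral
ring of 4-dimensional super Yang-Mills theory \cite{Kumar}.

\subsection{Examples}

\subsubsection*{$\mathbf{N=3}$}

Here the model is a minimal model at level 16 \cite{GHKSS}, which allows an
independent test of the normalization \eqref{T}. The chiral primaries
$\phi_0,\phi_1,\phi_2$ with $n=0,1,2$ have beads at $(2,1,0)$, $(4,2,0)$ and
$(5,1,0)$. All three orbits are long, so the fields remain unit normalized when we
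set $U=1$. The two diagrams with two boxes are identified. Hence
$\phi_1\phi_1=C\phi_2$ with
\[
C^2=4\,\frac{f(1)^6}{f(2)^6}
=4\,\frac{\beta(\frac29)\,\beta(\frac49)^2}{\beta(\frac19)}\ ,\qquad
\beta(x)=\frac{\Gamma(x)}{\Gamma(1-x)}\ .
\]
In the minimal model these fields are $X^6$ and $X^{12}$, and the known metric on
the chiral ring \cite{CV} gives
$C^2=\beta(\frac1{18})\beta(\frac{13}{18})/\beta(\frac7{18})^2$. The two
expressions agree, as one sees from the duplication formula
$\beta(x)\beta(x+\frac12)=2^{1-4x}\beta(2x)$ at $x=\frac1{18},\frac29,\frac7{18}$.

\subsubsection*{$\mathbf{N=4}$}

The exceptional field $s_*=s_{[2,2,2]}$ has beads at $(9,6,3,0)$. Each of the four
neighboring pairs can be pushed apart, and each move leads to the orbit of
$[1,2,1]$. A second move must use the remaining two beads and leads to the orbit
of $[0,4,0]$. In the model \eqref{ZN}, eq.\ \eqref{product} therefore gives
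\[
s_{(1)}\,s_*=4\,s_{(2,1)}\ ,\qquad s_{(2)}\,s_*=s_{(1,1)}\,s_*=2\,s_{(2,2)}\ .
\]

\section{Conclusions}

We have constructed all chiral primaries of the strange metal coset for every
simple gauge group. They correspond to the alcoves in $3\cA$. For $\SU(N)$ the
regular ones come from $2\cA$, and the full set is described by a rule on
necklaces and counted by eq.\ \eqref{Zcp}. Exceptional fields first appear at
$h=(N-2)/6$, and they make up all but an exponentially small fraction of the
roughly $3^{N-1}/N$ chiral primaries. Eq.\ \eqref{product} gives every structure
constant in which at least one factor is regular.

We have not computed the product of two exceptional fields. This is what remains
for a complete description of the chiral ring. Since the regular fields close
among themselves, the lightest exceptional ones are necessarily new generators.
Their weight grows linearly with $N$, like that of wrapped branes in other
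holographic models, while typical chiral primaries have weights of order $N^2$.
It would be interesting to see whether a dual string background can account for
both.

\appendix

\section{Vertex operators in the fundamental representation}

In this appendix we derive eq.\ \eqref{Ki}. The connection problem we need is a
classical one, see e.g.\ \cite{Wassermann}, and we include the calculation to fix
normalizations. We set $\kappa=3N$ and write $V_a$ for the ground states of
$\cH^{\rm D}_a$.

On ground states, the normalized vertex operator from $a$ to $a+\epsilon_i$ is
$\sqrt{C_i}$ times the orthogonal projection $\pi_i$ of $V\otimes V_a$ onto
$V_{a+\epsilon_i}$. Consider the blocks with $a$ at $0$ and $\infty$, $V$ at $z$ and
$\bar V$ at $1$. They are invariant operators $F=\sum_jF_j(z)\pi_j$ on
$V\otimes V_a$. By Weyl's dimension formula, the partial trace of $\pi_j$ over $V$ is
the number
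\[
r_j=\prod_{l\neq j}\frac{p_{jl}+1}{p_{jl}}\ .
\]
The Casimir coupling of $V$ to $V_a$ equals $p_j$ on $\pi_j$, up to a shift that
does not depend on $j$. The coupling of $V$ to $\bar V$ is $-N$ times the singlet
projector, again up to a shift. After removing overall powers of $z$ and $1-z$,
the Knizhnik-Zamolodchikov equation reads
\begin{equation}
(\kappa z\partial_z-p_j)F_j=S\ ,\qquad S=\frac z{1-z}\sum_lr_lF_l\ .
\end{equation}
The normalized block with intermediate sector $a+\epsilon_i$ is $C_i$ times the
solution $F=z^{p_i/\kappa}(\pi_i+O(z))$. For this solution we expand
$S=z^{p_i/\kappa}\sum_{k\geq1}S_kz^k$ and find $S_1=r_i$ along with
\[
\frac{S_{k+1}}{S_k}=1+\sum_l\frac{r_l}{\kappa k+p_{il}}
=\prod_{l=1}^N\frac{\kappa k+p_{il}+1}{\kappa k+p_{il}}\ .
\]
The last equality is a partial fraction expansion. At large $k$ it follows that
\[
S_k\sim\frac{k^{1/3}}{\Gamma(1+1/\kappa)}\,B_i\ ,\qquad
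B_i=\prod_{l\neq i}\frac{\Gamma(p_{il}/\kappa)}{\Gamma((p_{il}+1)/\kappa)}\ .
\]
Near $z=1$, the singlet component $\sum_lr_lF_l$ therefore behaves as
$B_i(1-z)^{-1/3}$, up to a factor that depends only on $N$. This singularity is
the vacuum block of the crossed channel. Thus $C_iB_i$ is proportional to the
fusing matrix element between $a+\epsilon_i$ and the vacuum. In a unitary basis the
squared modulus of that element is $d_{a+\epsilon_i}/(d_Vd_a)$, where $d$ denotes
quantum dimensions \cite{MS}. We obtain
\[
C_i^2\ \propto\ B_i^{-2}\prod_{l\neq i}
\frac{\sin(\pi(p_{il}+1)/\kappa)}{\sin(\pi p_{il}/\kappa)}
=\prod_{l\neq i}\frac{\beta((p_{il}+1)/\kappa)}{\beta(p_{il}/\kappa)}\ ,
\]
with $\beta(x)=\Gamma(x)/\Gamma(1-x)=\Gamma(x)^2\sin(\pi x)/\pi$.

Finally, $K_i(a)$ is $C_i$ times the standard squared Clebsch-Gordan coefficient
\[
|\langle v_{a+\epsilon_i}|e_i\otimes v_a\rangle|^2=\prod_{l<i}\frac{p_{il}+1}{p_{il}}\ .
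\]
The terms with $l<i$ are those with $p_{il}<0$. Because $x^2\beta(x)=-\beta(1+x)$,
the extra factors in $K_i(a)^2$ replace each negative argument of $\beta$ by its
fractional part. This gives eq.\ \eqref{Ki}.

\section{Chains of moves}

Here we prove the two properties of chains that were used in section 5.3.

The first is that a bead which has advanced never retreats afterwards. We follow
its letter $y$ in the infinite word. Right after the advance \eqref{move}, it is
the last letter of a string of the form $(y-1,y,\dots,y)$. This remains true under
all later moves. Indeed, no two neighbors inside the string can be exchanged. The
first letter can only be exchanged with a $y$ to its left, which lengthens the
string. If the last letter advances again, it ends a new string of the same form.
Our letter thus never has $y+1$ as its left neighbor, and so it cannot retreat.

The second property concerns the basis blocks of $\Hom(V^{\otimes k}\otimes\nu,b)$.
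These correspond to the orderings of the $k$ advancing steps from $\nu$ to $b$ in
which no two beads ever occupy the same site. Such orderings obey two kinds of
constraints: the steps of each bead occur in sequence, and a bead enters a site
only after the bead in front has left it. They are the linear extensions of a
partial order, so any two of them are connected by exchanges of consecutive
unrelated steps. At least one ordering comes from a chain. It suffices to show
that each such exchange turns a chain into a chain with the same $\nu$ and $b$.

Consider two consecutive moves of a chain, at positions $r$ and $r'$ modulo $N$.
The case $r'=r$ is excluded by the form of eq.\ \eqref{move}. If $r'=r+1$, the same
bead advances twice. If $r'=r-1$, the two advancing letters are equal, and the
second bead enters the site that the first has just left. In both cases the steps
are related. Unrelated steps therefore belong to moves on disjoint pairs of
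letters, and these moves commute. It follows that every ordering comes from a
chain. This chain is unique, because the advancing beads determine the moves.

\end{document}
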